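\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\Hm}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\ptg}{ptg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Tangent cones and $C^1$ regularity: a short proof]{A short proof of the tangent cone criteria for $C^1$ regularity of definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\R^n$ be connected, locally closed and definable in an o-minimal structure. By a theorem of Kurdyka, Le Gal and Nguyen, each of two conditions holds exactly when $X$ is a $C^1$ manifold. The first is that the tangent and paratangent cones of $X$ agree everywhere. The second is that the tangent cones form a continuous field of $k$-planes and the density is everywhere less than $3/2$. We give a short proof in which both criteria rest on one minimization argument. It also shows that the second criterion holds without definability.
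\end{abstract}

\maketitle

\section{Introduction}

For $X\subset\R^n$ and $x\in\overline X$, the \emph{tangent cone} and the \emph{paratangent cone} of $X$ at $x$ are
\begin{align*}
\tg_xX&:=\Big\{\lim_{i\to\infty}\frac{x_i-x}{t_i}\ :\ x_i\in X,\ t_i\to0^+\Big\},\\
\ptg_xX&:=\Big\{\lim_{i\to\infty}\frac{x_i-y_i}{t_i}\ :\ x_i,y_i\in X,\ x_i,y_i\to x,\ t_i\to0^+\Big\}.
\end{align*}
Their unit vectors are the limit directions of chords issuing from $x$ and of chords shrinking to $x$, respectively.

Criteria for $C^1$ regularity in terms of these cones were given by Gluck \cite{gluck}, Tierno \cite{tierno}, Ghomi and Howard \cite{gh-ho} and others; see \cite{bi-gr} for the history. For a connected, locally closed definable set $X$, Kurdyka, Le Gal and Nguyen \cite{kln} proved that the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a $C^1$ manifold;
\item[(ii)] $\tg_xX=\ptg_xX$ for all $x\in X$;
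\item[(iii)] the cones $\tg_xX$, $x\in X$, are linear subspaces of one dimension $k$ that depend continuously on $x$, and the density satisfies $\theta(X,x)<3/2$ for all $x\in X$.
\end{itemize}
Their proof passes from an open mapping lemma to a version of Gluck's criterion, and from there to Tierno's theorem. Under (ii), they apply Tierno's theorem to the set where the tangent cone has maximal dimension, and then show that this set is open and closed in $X$. Under (iii), they bound the cardinality of the fibers of a projection, split $X$ into $C^1$ sheets where this cardinality is maximal, and use the theorem of Kurdyka and Raby \cite{ku-ra} comparing the density of a set with that of its tangent cone. Rocha and Sampaio \cite[Corollary 3.25]{ro-sa} have since deduced (i)$\Leftrightarrow$(ii) from further smoothness criteria, with the help of a result that provides points where a definable set is a $C^1$ manifold with boundary.

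We prove (i)$\Leftrightarrow$(ii) in Theorem \ref{thm_cones} and (i)$\Leftrightarrow$(iii) in Theorem \ref{thm_density}, without using any of these results. Project $X$ onto one of its tangent spaces. Under either hypothesis, minimizing a sum of two distances shows that the projection is locally onto, with a Lipschitz estimate (Lemma \ref{lem_lift}). This argument does not require the tangent cones to have constant dimension. The estimate reduces the theorem to local injectivity of the projection. Injectivity is immediate under (ii). Under (iii) it follows from one area computation, in which we only need to know whether a fiber has more than one point. Since that computation uses no finiteness property, (iii) implies (i) for every locally closed set (Theorem \ref{thm_general}).

The minimization is a device from the theory of metric regularity \cite{frankowska,dqz}, where it is usually carried out with Ekeland's principle \cite{ekeland}. The touching ball in Section \ref{sec_density} is due to Ghomi and Howard. Other borrowings are indicated where they occur.

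We write $\B(x,r)$ and $\overline\B(x,r)$ for open and closed Euclidean balls, $\Hm^k$ for Hausdorff measure, $|\Omega|$ for the Lebesgue measure of $\Omega\subset\R^k$, and $\mu_k$ for the volume of the unit ball of $\R^k$. Manifolds are embedded and have no boundary.

\emph{Definable} means definable with parameters in a fixed o-minimal expansion of the real field. Besides the elementary properties of dimension, we use three textbook facts from \cite{vdd}:
\begin{itemize}
\item a definable function on $(0,1)$ has a limit in $[-\infty,\infty]$ at $0$ (Chapter 3);
\item $\dim(\overline Z\setminus Z)<\dim Z$ for every nonempty definable set $Z$ (Chapter 4);
\item a definable set is a finite disjoint union of definable $C^1$ manifolds, called cells (Chapter 7).
\end{itemize}

\section{Bundles of tangent cones}\label{sec_bundles}

The first lemma is known. Part (1) is the observation used in \cite{kln} to show that the cones are linear, and the inequality in (2) is the definable form of \cite[Lemma 1.2]{ku-ra}.

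\begin{lem}\label{lem_definable}
Let $Y\subset\R^n$ be a nonempty definable set.
\begin{enumerate}
\item If $x\in\overline Y$ and $v,v'\in\tg_xY$, then $v-v'\in\ptg_xY$.
\item $\dim\tg_xY\le\dim Y$ for all $x\in\overline Y$, with equality for some $x\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The definable function $\dist(x+tv,Y)/t$ has a limit as $t\to0^+$, and this limit is $0$ because $v\in\tg_xY$. The same holds for $v'$. So $Y$ contains points $y_t=x+tv+o(t)$ and $y'_t=x+tv'+o(t)$, and $(y_t-y_t')/t\to v-v'$.

(2) The set $Z=\{(t,v):t>0,\ x+tv\in Y\}$ has dimension $\dim Y+1$, and $\{0\}\times\tg_xY=\overline Z\cap\{t=0\}$ lies in $\overline Z\setminus Z$. This gives the inequality. Equality holds at every point of a cell of $Y$ of maximal dimension.
\end{proof}

From now on $X\subset\R^n$ is locally closed and $T_y:=\tg_yX$. We say that $\tg X$ is a \emph{closed bundle} if $T_y$ is a linear subspace for each $y\in X$ and $\{(y,v):y\in X,\ v\in T_y\}$ is relatively closed in $X\times\R^n$.

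Suppose that this is so, and fix a point of $X$. After a rigid motion, the point is $0$ and $T_0=\R^k\times\{0\}$, which we identify with $\R^k$. Let $\pi:\R^n\to\R^k$ be the orthogonal projection. For small $\rho>0$, the set $K:=X\cap\overline\B(0,\rho)$ is compact and
\begin{equation}\label{eq_cone}
\|v\|\le2\|\pi v\|\qquad\text{for all } v\in K\cup\bigcup_{y\in K}T_y.
\end{equation}
Indeed, if this failed for arbitrarily small $\rho$, the offending vectors, once normalized, would accumulate at a unit vector $v\in T_0$ with $\|\pi v\|\le1/2$, whereas $\pi$ is the identity on $T_0$. If $k=0$ then $K=\{0\}$ and $X$ is a manifold near $0$, so we assume $k\ge1$. After a dilation, $\rho=8$. Let $B$ be the open unit ball of $\R^k$, and put
$$K_z:=K\cap\pi^{-1}(z),\qquad M:=\{y\in K:\dim T_y\ge k\}.$$
The set $M$, which contains $0$, is a local version of the set of maximal dimension used in \cite{kln}. By \eqref{eq_cone}, $\pi:T_y\to\R^k$ is an isomorphism for each $y\in M$, and its inverse $L_y:\R^k\to T_y\subset\R^n$ has norm at most $2$.

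\begin{lem}\label{lem_compact}
The set $M$ is compact and $y\mapsto L_y$ is continuous on $M$.
\end{lem}

\begin{proof}
Let $y_i\in M$ tend to $y\in K$. Any accumulation point $L$ of the bounded sequence $L_{y_i}$ satisfies $\pi L=\id$ and $L(\R^k)\subset T_y$. Hence $y\in M$ and $L=L_y$.
\end{proof}

\section{Coincidence of the two cones}

The next two lemmas serve for both criteria. In them $\tg X$ is a closed bundle, the notation is that of Section \ref{sec_bundles}, and we assume that \emph{$X$ is definable or $M=K$}.

\begin{lem}\label{lem_lift}
Let $y\in M$ with $\pi y\in B$, and let $p\in B$. Then there is $w\in M$ with $\pi w=p$ and $\|w-y\|\le3\|p-\pi y\|$. In particular, taking $y=0$, every fiber $K_p$ with $p\in B$ meets $M$.
\end{lem}

\begin{proof}
Let $w$ minimize the function
$$\varphi(x):=3\|\pi x-p\|+\|x-y\|$$
on $M$. Then $\|w-y\|\le\varphi(w)\le\varphi(y)=3\|p-\pi y\|<6$. Since $\|y\|<2$ by \eqref{eq_cone}, we have $\|w\|<8$, so $K$ is a neighborhood of $w$ in $X$.

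Suppose that $\pi w\ne p$, and let $u$ be the unit vector pointing from $\pi w$ to $p$. As $h\to0$,
$$\varphi(w+h)\le\varphi(w)-3\langle u,\pi h\rangle+\|h\|+o(\|h\|).$$
The set $C:=\{v\in T_w:\|v\|<3\langle u,\pi v\rangle\}$ is open in $T_w$ and contains $L_wu$, so it has dimension $k$. If $x_i\in X$, $t_i\to0^+$ and $(x_i-w)/t_i\to v\in C$, the inequality shows that $x_i$ eventually lies in
$$Y:=\{x\in K:\varphi(x)<\varphi(w)\}.$$
Thus $Y\neq\emptyset$ and $C\subset\tg_wY$. It follows that $Y$ meets $M$. This is clear if $M=K$. If $X$ is definable, Lemma \ref{lem_definable}(2) gives $x\in Y$ with
$$\dim T_x\ge\dim\tg_xY=\dim Y\ge\dim\tg_wY\ge k.$$
But a point of $Y\cap M$ contradicts the choice of $w$.
\end{proof}

Differentiability can now be read off from the tangent cone, in the classical way of Guareschi and Severi (see \cite[Section 2]{bi-gr}).

\begin{lem}\label{lem_graph}
If $q\in B$ and $K_q=\{w\}$, then
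\begin{equation}\label{eq_expansion}
y=w+L_w(\pi y-q)+o(\|\pi y-q\|)\qquad\text{for } y\in M,\ \pi y\to q.
\end{equation}
Consequently, if $K_z$ has at most one point for all $z$ near $0$, then $X$ is a $C^1$ manifold near $0$.
\end{lem}

\begin{proof}
Lemma \ref{lem_lift} gives $w\in M$ and $\|y-w\|\le3\|\pi y-q\|$. The linear map $\id-L_w\pi$ vanishes on $T_w$, which contains all limit directions of $y-w$. Hence $(\id-L_w\pi)(y-w)=o(\|y-w\|)$, and \eqref{eq_expansion} follows.

Under the last hypothesis, Lemma \ref{lem_lift} shows that $K_z=\{f(z)\}$ with $f(z)\in M$ for all $z$ near $0$. By \eqref{eq_expansion}, $f$ is differentiable with $df(z)=L_{f(z)}$, which is continuous by Lemma \ref{lem_compact}. As $\pi f=\id$, the set $X$ is a $C^1$ graph near $0$.
\end{proof}

\begin{thm}[Kurdyka--Le Gal--Nguyen]\label{thm_cones}
Let $X\subset\R^n$ be connected, locally closed and definable. Then $X$ is a $C^1$ manifold if and only if $\tg_xX=\ptg_xX$ for all $x\in X$.
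\end{thm}

\begin{proof}
Suppose that the cones coincide. By Lemma \ref{lem_definable}(1), each $T_y$ is a cone closed under subtraction, hence a linear subspace. The set $\{(y,v):y\in X,\ v\in\ptg_yX\}$ is always closed in $X\times\R^n$, by a diagonal argument. So $\tg X$ is a closed bundle, and we normalize at an arbitrary point as in Section \ref{sec_bundles}. If $K_{z_i}$ contained two points for a sequence $z_i\to0$, these points would tend to $0$ by \eqref{eq_cone}. The chords joining them would give a unit vector in $\ker\pi\cap\ptg_0X=\ker\pi\cap T_0=\{0\}$, which is impossible. By Lemma \ref{lem_graph}, $X$ is a $C^1$ manifold near each of its points. Its dimension is constant because $X$ is connected.

Conversely, near any of its points a $C^1$ manifold is, after a rigid motion, the graph over a neighborhood of $0$ in $\R^k$ of a $C^1$ map $g$ with $g(0)=0$ and $dg(0)=0$. The mean value inequality gives $g(z)-g(z')=o(\|z-z'\|)$ as $z,z'\to0$, so $\ptg_0X\subset\R^k=\tg_0X\subset\ptg_0X$.
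\end{proof}

\section{Sets with continuous tangent planes and small density}\label{sec_density}

\begin{dfn}
We say that $X$ has \emph{continuous tangent $k$-planes} if $y\mapsto T_y$ is a continuous map from $X$ to the Grassmannian of $k$-dimensional subspaces of $\R^n$. The \emph{lower density} of such a set at $x$ is
$$\Theta(X,x):=\liminf_{r\to0}\frac{\Hm^k(X\cap\overline\B(x,r))}{\mu_kr^k}.$$
The \emph{density} $\theta(X,x)$ of a definable set is the limit of this quotient with $\dim X$ in place of $k$.
\end{dfn}

The limit defining $\theta$ exists (see \cite{ku-ra,kln}), although we only estimate the lower limit. A nonempty definable set with continuous tangent $k$-planes has dimension $k$ by Lemma \ref{lem_definable}(2), so for such a set $\theta=\Theta$.

Ghomi and Howard \cite[Theorem 1.1]{gh-ho} showed that a locally closed set with continuous tangent hyperplanes and $\sup_X\Theta<3/2$ is a $C^1$ hypersurface. They take a maximal ball over which the highest and lowest sheets differ, and observe that near a point of contact the projection covers half of the base twice. We follow this idea. The diameter of the fibers replaces the two sheets, and the Jacobian gives the exact constant.

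\begin{thm}[Kurdyka--Le Gal--Nguyen]\label{thm_density}
A locally closed definable set $X\subset\R^n$ is a $k$-dimensional $C^1$ manifold if and only if it has continuous tangent $k$-planes and $\theta(X,x)<3/2$ for all $x\in X$.
\end{thm}

\begin{proof}
A $C^1$ manifold has continuous tangent planes and density $1$. For the converse, continuity implies that $\tg X$ is a closed bundle. Normalize at an arbitrary point as in Section \ref{sec_bundles}; here $M=K$.

Let $J(y):=\sqrt{\det(L_y^{T}L_y)}$ be the factor by which $L_y$ multiplies $k$-volume. It is positive and continuous on $K$. For every Borel set $\Omega\subset B$,
\begin{equation}\label{eq_area}
\Hm^k\big(K\cap\pi^{-1}(\Omega)\big)=\int_\Omega\ \sum_{y\in K_z}J(y)\,dz.
\end{equation}
This is the usual formula for the area of a graph, summed over the cells of $K$. Indeed, on a $k$-dimensional cell $\pi$ is a local diffeomorphism whose local inverses have differentials $L_y$, while the cells of lower dimension and their projections are $\Hm^k$-null.

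By Lemma \ref{lem_lift}, the fibers over $B$ are nonempty and
$$\diam K_z\le\diam K_{z'}+6\|z-z'\|\qquad(z,z'\in B).$$
Hence $F:=\{z\in B:K_z\text{ is a single point}\}$ is closed in $B$. It contains $0$ by \eqref{eq_cone}. In view of Lemma \ref{lem_graph}, it suffices to show that $F$ contains every $p\in\R^k$ with $\|p\|<1/2$.

Suppose that such a point $p$ is not in $F$. Since $0\in\overline\B(p,\|p\|)\subset B$, there is a point $q\in F$ nearest to $p$. Write $K_q=\{w\}$. Over the ball $D:=\B(p,\|p-q\|)\subset B$, every fiber has at least two points. For small $r$, consider the ellipsoids
$$\Omega_r:=\{z\in\R^k:\|L_w(z-q)\|\le r\}\subset B,\qquad J(w)\,|\Omega_r|=\mu_kr^k.$$
They are homothetic and centered at $q$, which lies on the sphere bounding $D$. Therefore $|\Omega_r\cap D|/|\Omega_r|\to1/2$ as $r\to0$.

Fix $\lambda>1$. By \eqref{eq_expansion}, $K\cap\pi^{-1}(\Omega_r)\subset\overline\B(w,\lambda r)$ for small $r$. So \eqref{eq_area} and the continuity of $J$ give
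$$\Hm^k\big(X\cap\overline\B(w,\lambda r)\big)\ge\big(J(w)-o(1)\big)\big(|\Omega_r|+|\Omega_r\cap D|\big)=\Big(\frac32+o(1)\Big)\mu_kr^k.$$
Thus $\Theta(X,w)\ge\frac32\lambda^{-k}$ for every $\lambda>1$, contradicting $\Theta(X,w)<3/2$.
\end{proof}

The equivalence of (i), (ii) and (iii) is now proved. The same argument gives a common generalization of Theorem \ref{thm_density} and the result of Ghomi and Howard quoted above. We know of no earlier statement of it.

\begin{thm}\label{thm_general}
Let $X\subset\R^n$ be a locally closed set, not necessarily definable, with continuous tangent $k$-planes. If $\Theta(X,x)<3/2$ for all $x\in X$, then $X$ is a $C^1$ manifold.
\end{thm}

\begin{proof}
As $M=K$, Lemmas \ref{lem_lift} and \ref{lem_graph} apply. The previous proof therefore goes through once \eqref{eq_area} is justified without cells.

For $j\ge1$, let $A_j$ be the set of $y\in K$ such that $\|y'-y\|\le3\|\pi y'-\pi y\|$ for all $y'\in K\cap\B(y,1/j)$. These sets are closed, and they cover $K$ by \eqref{eq_cone} applied to $T_y$. Partition $K$ into countably many Borel sets, each of which lies in some $A_j$ and has diameter less than $1/j$. On each piece $\pi$ is bi-Lipschitz. So the piece has the form $g(E)$, where $E\subset\R^k$ is Borel and $g:E\to\R^n$ is Lipschitz with $\pi g=\id$. Extend $g$ to a Lipschitz map on $\R^k$.

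By the theorems of Lebesgue and Rademacher, almost every $z\in E$ is a density point of $E$ at which $g$ is differentiable. At such a point $\tg_zE=\R^k$, so $dg(z)$ takes values in $T_{g(z)}$ and $\pi\,dg(z)=\id$. Thus $dg(z)=L_{g(z)}$. Since $g$ is injective on $E$, the area formula for Lipschitz maps \cite[3.2.3]{federer} gives
$$\Hm^k\big(g(E\cap\Omega)\big)=\int_{E\cap\Omega}\sqrt{\det(dg^{T}dg)}\,dz=\int_{E\cap\Omega}J(g(z))\,dz.$$
Summing over the pieces yields \eqref{eq_area}.
\end{proof}

\begin{rem}
Examples in \cite{kln} show that the constant $3/2$ is optimal and that definability cannot be dropped from Theorem \ref{thm_cones}. Our proof of that theorem uses definability only through Lemma \ref{lem_definable}.
\end{rem}

\end{document}
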